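# Tau-Neutrino Lepton Number from Resonant Sterile Neutrino Emission in Protoneutron Stars: Exact Solution and Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant conversion of $\bar\nu_\tau$ into keV sterile antineutrinos builds up a $\nu_\tau$ lepton number in a protoneutron star. This nonlinear process has so far been followed numerically, with rates that use radial trajectories and are cut off by collisions. We derive the rate for all directions and for any ratio of mean free path to resonance width. Without diffusion, we solve the resulting evolution exactly for any initially monotonic potential and any adiabaticity, including the cooling of the matter. With diffusion, for a fixed temperature profile and a potential that stays monotonic, we prove that the lepton number increases strictly with time and with the mixing angle. We also obtain explicit lower bounds on the emission rate and on the final lepton number. Feedback can slow the emission, but the turnoff found in earlier calculations does not occur.

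## I. Introduction

A sterile neutrino $\nu_s$ with a mass of order 10 keV is a dark matter candidate that can be produced abundantly in core-collapse supernovae. If it mixes with $\nu_\tau$, antineutrinos meet a Mikheyev–Smirnov–Wolfenstein (MSW) resonance inside the protoneutron star. The escaping $\bar\nu_s$ leave behind a lepton number fraction $Y_{\nu_\tau}$, which shifts the resonance and depletes the $\bar\nu_\tau$. Any supernova constraint on the mixing depends on this feedback.

Collisional production was formulated in Ref. [1], and the feedback was studied for a uniform core in Ref. [2]. The importance of MSW conversion in a nonuniform star was shown in Ref. [3]. Numerical calculations of the radial evolution followed, without [4] and with [5] lepton number diffusion. The closest work is that of Ray and Qian [6], later extended to $\nu_\mu$ [7]. They included reconversion of inward-moving $\bar\nu_s$, found $Y_{\nu_\tau}\sim0.1$–$0.2$, and concluded that feedback eventually switches the conversion off. They identified three approximations in need of improvement: the use of the radial conversion probability for every direction, a sharp cutoff when the mean free path drops below the resonance width, and a static background. We remove the first two, relax the third by including cooling, and treat the nonlinear evolution analytically.

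Several of our tools are known. Landau–Zener survival is unaffected by decay of the other level [8,9], and a similar cancellation has been noted for sterile neutrino production in the early universe [10]. Our sum over directions is the analog of Sobolev's treatment of spectral lines [11], and reabsorption of sterile neutrinos was also discussed in Refs. [4,12]. The link between longest paths and Hamilton–Jacobi equations comes from optimal control and last-passage percolation (e.g., [13]).

Section II derives the emission rate. Section III gives the exact solution without diffusion, and Section IV treats the feedback with diffusion. Section V summarizes the results and their limitations.

## II. Active-sterile neutrino mixing in protoneutron stars

We use the setting of Ref. [6], with $\hbar=c=1$. The star is spherical, with static profiles of the baryon density $n_b$ and of $Y_e$ and $Y_{\nu_e}$, and with $Y_{\nu_\mu}=0$. Active neutrinos are in local equilibrium at temperature $T$ inside the neutrinosphere $R_\nu$. Writing $Y=Y_{\nu_\tau}$ and $\mu=\eta T$ for the $\nu_\tau$ chemical potential, we have

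$$
q\equiv n_bY=\frac{\mu T^2}{6}+\frac{\mu^3}{6\pi^2},\qquad f=\frac{1}{e^{(E+\mu)/T}+1},\tag{1}
$$

where $f$ is the $\bar\nu_\tau$ occupation number. Initially $Y=0$. The vacuum mixing angle $\theta$ is tiny, so we set $\cos2\theta=1$ and neglect nonresonant production.

The antineutrino potential is

$$
V=2\sqrt2\,G_Fn_b(Y_*-Y),\qquad Y_*=\frac{1-Y_e-2Y_{\nu_e}}{4}.\tag{2}
$$

The resonance energy $E_R=\delta m^2/(2V)$ therefore satisfies

$$
q=\epsilon_*\left(\frac1{E_0}-\frac1{E_R}\right),\qquad \epsilon_*=\frac{\delta m^2}{4\sqrt2\,G_F},\tag{3}
$$

where $E_0(r)=\epsilon_*/(n_bY_*)$ is its initial value. We assume that $E_0$ is smooth and strictly increasing with $r$. Because $Y=Y_*(1-E_0/E_R)$, it is enough to find $E_R(r,t)$.

The scale height of the potential is $H_R=E_R/|\partial_rE_R|$. The adiabaticity parameter for radial propagation can then be written as $\gamma_R=\kappa/|\partial_rE_R|$, with the constant

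$$
\kappa=\frac\pi4\delta m^2\sin^22\theta=39.8\ \frac{\rm MeV}{\rm km}\left(\frac{\delta m^2}{10^2\ {\rm keV}^2}\right)\left(\frac{\sin^22\theta}{10^{-10}}\right).\tag{4}
$$

### A. Resonance crossing with collisions

Along a ray with path length $x$, the $\bar\nu_\tau$-$\bar\nu_s$ occupation matrix in an equilibrium bath obeys (e.g., [1,14])

$$
\frac{d\varrho}{dx}=-i[H,\varrho]-\frac12\{\Gamma,\varrho-f\},\qquad
H=\begin{pmatrix}V-\Delta&\frac12\Delta\sin2\theta\\ \frac12\Delta\sin2\theta&0\end{pmatrix}.\tag{5}
$$

Here $\Delta=\delta m^2/(2E)$, $\Gamma={\rm diag}(1/\lambda,0)$, and $\lambda=\pi/(n_bG_F^2E^2)$ is the mean free path. This equation contains both MSW conversion and collisional production.

Conversion takes place in a layer whose thickness, in units of $H_R$, is of order the largest of $\sin2\theta$, $(\lambda V)^{-1}$, and $(VH_R)^{-1/2}$. These numbers are typically below $10^{-4}$. We work in the thin-layer limit, where $V$ is linear across the layer and $f$ and $\lambda$ are constant.

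In this limit $\varrho-f$ evolves into $U(\varrho-f)U^\dagger$, where $U$ is generated by $H-i\Gamma/2$. Before the crossing the active state is in equilibrium, so $\varrho-f={\rm diag}(0,f_s^{\rm in}-f)$. Only $|U_{ss}|^2$ is needed to find the outgoing sterile occupation.

For a linear crossing with slope $s$ and coupling $\Omega$, the survival probability of the nondecaying level is $\exp(-2\pi\Omega^2/|s|)$, whatever the constant decay rate of the other level [8,9]. Here $\Omega=\frac12\Delta\sin2\theta$ and $s=\cos\vartheta\,\partial_rV$, with $\vartheta$ the angle to the radial direction. Thus

$$
f_s^{\rm out}-f=(f_s^{\rm in}-f)\,e^{-\gamma_R/|\cos\vartheta|}.\tag{6}
$$

The mean free path has dropped out. Equation (6) contains neither the step function $\Theta(\lambda-\delta r)$ of Refs. [3,6,7], where $\delta r=2H_R\tan2\theta$, nor the exponential damping factor of Ref. [5].

The rates of Ref. [6] provide a check that nothing abrupt happens at $\lambda=\delta r$. Integrated over the resonance peak, the collisional rate given there is $\pi\delta r/(2\lambda)$ times the adiabatic MSW rate. The two are therefore comparable at the point where one replaces the other.

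### B. Emission summed over all directions

Let $E_R$ increase with radius, so that each energy resonates on a single sphere. A ray that meets this sphere crosses it twice, with the same $\xi=|\cos\vartheta|$. It enters with $f_s=0$ and, by Eq. (6), leaves with $f_s=f(1-e^{-2\gamma_R/\xi})$. Grazing rays, for which the crossings are not independent, are negligible for a thin layer and $\lambda\ll r$.

The net number of $\bar\nu_s$ leaving unit area of the sphere per unit time is

$$
\frac{E_R^2\,dE}{(2\pi)^3}\,2\pi\int_0^1d\xi\,\xi\,f\left(1-e^{-2\gamma_R/\xi}\right).
$$

They come from a shell of thickness $dr=dE/p$, where $p=\partial_rE_R$. The net emission rate per unit volume is therefore

$$
S=\frac{E_R^2f(E_R)}{8\pi^2}\,G(p),\qquad G(p)=p\,\Phi(\kappa/p),\tag{7}
$$

$$
\Phi(\gamma)=2\int_0^1d\xi\,\xi\left(1-e^{-2\gamma/\xi}\right)=1-2\mathcal E_3(2\gamma),\tag{8}
$$

where $\mathcal E_3$ is the third exponential integral.

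The function $\Phi$ increases from $4\gamma$ at small $\gamma$ to 1 at large $\gamma$. Reference [6] used $1-e^{-2\gamma}$ in its place and compared this with an older rate corresponding to $4(1-e^{-\gamma})$. Each is correct in one limit. The first is too small by a factor of 2 for nonadiabatic conversion, and the second is too large by a factor of 4 for adiabatic conversion.

For $k>0$, the function $p(1-e^{-k/p})$ has slope between 0 and 1 and second derivative $-k^2p^{-3}e^{-k/p}$. Since $G$ is an average of such functions, it is increasing and concave, with

$$
G(0)=0,\qquad G'(0)=1,\qquad G(p)\le\min(p,4\kappa).\tag{9}
$$

It also increases strictly with $\kappa$ for $p>0$. For $p<0$ we define $G(p)=G(|p|)$.

### C. Diffusion of tau-neutrino lepton number

Adding the diffusion term of Refs. [5,6] gives

$$
\partial_tq=S+\frac1{r^2}\partial_r\left(r^2K\partial_r\mu\right),\qquad K=\frac1{6\pi G_F^2n_b}.\tag{10}
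$$

## III. Results

In this section we neglect diffusion, as was done in Refs. [4,7].

### A. State of a radial zone

Each emitted $\bar\nu_s$ raises the lepton number of its zone by one and removes the energy $E_R$. The energy density thus changes by $d\epsilon=-E_R\,dq=-\epsilon_*\,dE_R/E_R$, which integrates to

$$
\epsilon(T,q)=\epsilon(T_0,0)-\epsilon_*\ln\frac{E_R}{E_0}.\tag{11}
$$

Here $T_0$ is the initial temperature and $\epsilon(T,q)$ is given by the equation of state, including neutrinos. (Thermal feedback was treated numerically for $\nu_e$-$\nu_s$ mixing in Ref. [15].)

Equations (1), (3), and (11) fix $T$, $\mu$, and $f$ as functions of $r$ and $E_R$, independently of $\theta$. The fixed-temperature problem of Ref. [6] is recovered by replacing Eq. (11) with $T=T_0$. In either case, $\partial_tq=S$ becomes

$$
\partial_tE_R=v(r,E_R)\,G(\partial_rE_R),\qquad v(r,E)=\frac{E^4f(r,E)}{8\pi^2\epsilon_*}.\tag{12}
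$$

The known function $v$ is the speed at which the resonance sphere of energy $E$ moves inward when conversion is adiabatic. We consider energies up to some $E_{\max}\le E_0(R_\nu)$ and zones in which $T$ stays positive. Then $v$ is smooth and positive.

### B. Exact solution

For $a,b\ge0$, define

$$
\mathcal L(a,b)=\inf_{p>0}\frac{ap+b}{G(p)}.\tag{13}
$$

Call a path in the $(r,E)$ plane *allowed* if it starts on the curve $E=E_0(r)$ and moves only toward smaller $r$ and larger $E$. Our main result is that the zone at radius $r$ reaches the resonance energy $E$, and hence $Y=Y_*(1-E_0/E)$, at the time

$$
\boxed{\ \tau(r,E)=\sup_{\text{allowed paths to }(r,E)}\ \int\frac{\mathcal L(-dr',dE')}{v(r',E')}\ }\tag{14}
$$

All dependence on the stellar model is in $v$ and $E_0$, and all dependence on the mixing angle is in $\mathcal L$.

Solutions of Eq. (12) can develop kinks, so we must say what a solution means. We use viscosity solutions [16], the standard class selected by a vanishingly small diffusion term. A continuous $E_R$ is such a solution if two conditions hold at every point of contact with a smooth function $\phi(r,t)$:

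- If $\phi$ touches $E_R$ from above, then $\partial_t\phi\le vG(\partial_r\phi)$.
- If $\phi$ touches $E_R$ from below, then $\partial_t\phi\ge vG(\partial_r\phi)$.

These conditions reduce to Eq. (12) wherever $E_R$ is differentiable. When the right-hand side is Lipschitz in $r$, $E$, and $p$, the initial value problem on the line has at most one bounded, uniformly continuous solution of this kind [16].

To apply this result, we continue $E_0$ to the whole line as a bounded, strictly increasing function. We continue $v$ as a Lipschitz function lying between two positive constants. The continuation does not affect Eq. (14) in the physical region, because paths arrive from smaller energies and from radii inside the initial resonance sphere. It remains to verify that Eq. (14) defines a solution.

*Monotonicity and continuity.* Equation (9) gives the first of the following inequalities. The choice $p=4\kappa$, with $\Phi(1/4)=0.557$, gives the second:

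$$
a+\frac{b}{4\kappa}\le\mathcal L(a,b)\le1.8\left(a+\frac b{4\kappa}\right).\tag{15}
$$

Hence $\tau$ is finite and vanishes on the initial curve. Appending a vertical or horizontal segment to a path shows that $\tau$ increases strictly with $E$ and decreases strictly with $r$.

Now translate a path slightly, and trim or extend its beginning so that it again starts on the initial curve. The piece removed or added is short because $E_0$ is continuous and strictly increasing. By Eq. (15) and the continuity of $v$, the time of the path changes by an amount that vanishes with the translation, uniformly over paths. So $\tau$ is continuous.

The relation $\tau(r,E_R)=t$ therefore defines a continuous function $E_R(r,t)$. It equals $E_0$ at $t=0$ and increases strictly with both $r$ and $t$. It is uniformly continuous on finite time intervals, being bounded, monotonic in $r$, and Lipschitz in $t$ by Eq. (15). At any point of contact, monotonicity gives $p\equiv\partial_r\phi\ge0$ and $\partial_t\phi\ge0$.

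*Contact from above.* Let the contact be at $(r,t)$ with $t>0$, and put $E=E_R(r,t)$. Take $a=G'(p)$ and $b=G(p)-pG'(p)$. A tangent to a concave function lies above it, so $\mathcal L(a,b)\ge1$.

Any allowed path to $(r+ah,E-bh)$ can be extended in a straight line to $(r,E)$. It follows that $\tau(r+ah,E-bh)\le t-\delta$, with $\delta=h/v+O(h^2)$. Then

$$
E-bh\le E_R(r+ah,t-\delta)\le\phi(r+ah,t-\delta)=E+aph-\frac hv\,\partial_t\phi+O(h^2).\tag{16}
$$

Letting $h\to0$ gives $\partial_t\phi\le v(ap+b)=vG(p)$.

*Contact from below.* If $p=0$, the required inequality is $\partial_t\phi\ge0$, which holds. For $p>0$, choose an allowed path to $(r,E)$ whose time is within $h^2$ of $t$. Cut it at the point $(r+a,E-b)$ where $a+b/(4\kappa)=h$.

By Eq. (13), the last piece takes a time of at most $(ap+b)/[vG(p)]+O(h^2)$. Hence $\tau(r+a,E-b)\ge t-\delta$, with $\delta=(ap+b)/[vG(p)]+O(h^2)$. Then

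$$
E-b\ge E_R(r+a,t-\delta)\ge\phi(r+a,t-\delta)=E+ap-\delta\,\partial_t\phi+O(h^2).\tag{17}
$$

Since $ap+b\ge h\min(p,4\kappa)$, letting $h\to0$ gives $\partial_t\phi\ge vG(p)$. This completes the proof of Eq. (14).

The proof also shows that the potential stays monotonic, so the single-sphere geometry of Section II B is self-consistent. The physical reason is $G(0)=0$. Where the potential flattens, neighboring zones resonate at the same energy and reabsorb one another's emission. A hot inner zone therefore cannot reach a given $E_R$ before the cooler zones outside it do.

### C. Explicit bounds and an example

Let $r_0(E)$ be the inverse of $E_0(r)$. Every allowed path gives a lower bound on $\tau$. The horizontal and vertical paths give

$$
\tau\ge\int_r^{r_0(E)}\frac{dr'}{v(r',E)},\qquad \tau\ge\frac1{4\kappa}\int_{E_0(r)}^E\frac{dE'}{v(r,E')}.\tag{18}
$$

The first bound limits $Y(r,t)$ from above for every mixing angle.

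Every choice of $p$ in Eq. (13) gives an upper bound on $\tau$. For constant $p$,

$$
\tau\le\max_{r\le r'\le r_0(E)}\frac{p\,(r'-r)+E-E_0(r')}{v_{\min}\,G(p)},\tag{19}
$$

where $v_{\min}$ is the minimum of $v$ over the region covered by allowed paths. Thus every energy in the range considered is reached in a finite time. Because $\mathcal L$ does not increase with $\kappa$, a larger mixing angle never gives a smaller $Y$.

The effect of cooling also has a definite sign. At fixed $T$, the asymmetry adds $\mu^2T^2/4+\mu^4/(8\pi^2)$ to the energy density, while Eq. (11) requires the total to fall. For a positive heat capacity this forces $T<T_0$. At given $r$ and $E$, both $\eta$ and $E/T$ are then larger, so $v$ is smaller and $\tau$ is longer. A fixed-temperature calculation therefore overestimates $Y$.

For an illustration we use two zones quoted for a $20\,M_\odot$ model at 1 s after bounce. With $\rho_{14}$ the density in units of $10^{14}\ {\rm g\,cm^{-3}}$, they have $(r,\rho_{14},T)\approx(8\ {\rm km},4,58\ {\rm MeV})$ [6] and $(14\ {\rm km},1,29\ {\rm MeV})$ [7]. Between them we adopt the fixed interpolation

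$$
\rho_{14}=8-\frac r{2\ {\rm km}},\qquad T=29\,\rho_{14}^{1/2}\ {\rm MeV},\qquad Y_*=0.2.\tag{20}
$$

For $\delta m^2=(30\ {\rm keV})^2$ we have $E_0=147.4\ {\rm MeV}/\rho_{14}$. With $y=147.4\ {\rm MeV}/E$,

$$
\eta+\frac{\eta^3}{\pi^2}=22.8\,\frac{\rho_{14}-y}{\rho_{14}^{3/2}},\qquad v=1.31\times10^5\,\frac{f}{y^4}\ {\rm km\,s^{-1}}.\tag{21}
$$

The zone at 8 km reaches $Y=0.15$ when $y=1$. The allowed paths cover $1\le y\le\rho_{14}\le4$, where $v_{\min}\approx87\ {\rm km\,s^{-1}}$, attained near $\rho_{14}=4$ and $y=2.85$. Equations (18) and (19), with $p=4\kappa$ and $p=\kappa$ respectively, give

$$
\begin{aligned}
0.05\ {\rm s}&<\tau<0.20\ {\rm s}\qquad(\sin^22\theta=10^{-12}),\\
0.04\ {\rm s}&<\tau<0.08\ {\rm s}\qquad(\sin^22\theta=10^{-11}).
\end{aligned}\tag{22}
$$

The lower limit of 0.04 s holds for any mixing angle. In Ref. [6], growth in this zone stops at about 0.085 and 0.035 s for these two angles, when $\lambda$ falls below $\delta r$. No such stop occurs in Eq. (14).

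## IV. Feedback and evolution with diffusion

Diffusion is not negligible on long timescales. Its coefficient is $D=K/(\partial q/\partial\mu)$, which is about $6\ {\rm km^2\,s^{-1}}$ in the zone at 8 km when $Y=0.1$ and is much larger farther out. It can therefore modify the times in Eq. (22).

We now keep both terms in Eq. (10). We fix $T(r)$ as in Refs. [5,6] and impose $\mu(R_\nu,t)=0$, since lepton number escapes freely there. We consider classical solutions with bounded derivatives. We also assume that $V$ remains positive and monotonic, so that Eq. (7) applies.

Let $\mu_1$ and $\mu_2$ solve Eq. (10) with $\kappa_1\le\kappa_2$, and let $w=\mu_2-\mu_1$. Divide each equation by $\partial q/\partial\mu>0$ and subtract. Since $G$ is Lipschitz in $p$ and increases with $\kappa$,

$$
\partial_tw-D\nabla^2w-\mathbf B\cdot\nabla w-Cw\ge0,\tag{23}
$$

with bounded coefficients $\mathbf B$ and $C$. The same inequality holds if $\mu_1$ is replaced by zero, because $S\ge0$.

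The parabolic maximum principle [17] states that if $w\ge0$ initially and on the boundary, then $w\ge0$ everywhere. Moreover, $w$ can vanish at an interior point only if it vanishes identically at all earlier times. We apply this three times:

1. Comparing $\mu$ with zero gives $\mu>0$ for $t>0$ and $r<R_\nu$, since zero is not a solution.
2. Comparing $\mu(r,t+h)$ with $\mu(r,t)$ then shows that $Y$ increases strictly with time in every interior zone.
3. Comparing two values of $\kappa$ shows that $Y(r,t)$ increases strictly with $\sin^22\theta$.

These facts put a floor under the emission. Define the diffusive resistance of the overlying matter,

$$
u(r)=\int_r^{R_\nu}\frac{dr'}{4\pi r'^2K}=\frac32G_F^2\int_r^{R_\nu}\frac{n_b\,dr'}{r'^2}.\tag{24}
$$

Let $F=-4\pi r^2K\partial_r\mu$ be the outward flow of lepton number, and let $\dot N_s(t)=\int S\,d^3x$ be the total emission rate. Equation (10) and $\partial_tq\ge0$ give

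$$
F(r)=\int_{r'<r}(S-\partial_tq)\,d^3x\le\dot N_s.
$$

Dividing by $4\pi r^2K$ and integrating out to $R_\nu$ yields $\mu(r,t)\le u(r)\dot N_s(t)$. Since $\mu$ increases with time,

$$
\dot N_s(t')\ge\frac{\mu(r,t)}{u(r)}\qquad\text{for every }r<R_\nu\text{ and all }t'\ge t.\tag{25}
$$

A large asymmetry therefore guarantees continued emission. If the density decreases outward, then $u\le3G_F^2n_b/(2r)$. Once the zone at 8 km has reached $Y=0.1$, or $\mu=173$ MeV, the star must keep emitting at least $2.8\times10^{55}$ sterile antineutrinos per second for as long as the background is unchanged.

We can also bound the final asymmetry without solving Eq. (10). The function $Y$ increases with time and stays below $Y_*$, and $S$ is bounded. By standard parabolic regularity, the solution therefore converges to a steady state. In that state $F(r)=\int_{r'<r}S\,d^3x\ge0$, so $\partial_r\mu\le0$.

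Choose a radius $r_1$ outside which $T$ decreases, and let $E_1$ be its final resonance energy. For $r\ge r_1$ we have $\partial_rq\le0$. Differentiating Eq. (3) then gives $\partial_rE_R\le E_R^2E_0'/E_0^2$, which is a lower bound on $\gamma_R$. Integrating the steady equation twice gives

$$
\mu(r_1)=\int\min[u(r),u(r_1)]\,S\,d^3x\ \ge\int_{r_1}^{R_\nu}4\pi r^2uS\,dr.
$$

We insert Eq. (7) and change the integration variable to $E=E_R(r)$. The sphere of energy $E$ lies between $r_1$ and $r_0(E)$, so

$$
\mu(r_1,E_1)\ge\int_{E_1}^{E_0(R_\nu)}\frac{E^2dE}{2\pi}\ \min_{r_1\le r\le r_0(E)}\left[r^2u(r)\,f(r,E)\,\Phi\!\left(\frac{\kappa E_0^2(r)}{E^2E_0'(r)}\right)\right].\tag{26}
$$

Here $\mu(r,E)$ and $f(r,E)$ are the known functions given by Eqs. (1) and (3). The left side increases with $E_1$ and the right side decreases. The energy at which they are equal is therefore a lower bound on the final resonance energy, and it depends only on the background and the mixing parameters.

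Consider again Eq. (20), with $r_1=8$ km and $\sin^22\theta=10^{-12}$. Omitting the matter beyond 14 km can only reduce $u$. With $r$ in km on the right side,

$$
r^2u\ge0.478\,r^2\left[\frac8r-\frac47-\frac12\ln\frac{14}r\right]{\rm MeV}^{-2}.
$$

Suppose the final $Y$ at 8 km were at most 0.1, so that $E_1\le74$ MeV and $\mu\lesssim173$ MeV. With the above bound on $u$, the integrand of Eq. (26) is about 20, 10, and 4.6 at $E=74$, 86, and 98 MeV. This interval alone contributes about 260 MeV, which is a contradiction. In this model, therefore, the final $Y$ at 8 km exceeds 0.1 with diffusion included, and by statement 3 the same is true for larger mixing angles.

## V. Discussion and conclusions

We have obtained a single resonant emission rate, Eq. (7), that includes all directions, reabsorption, and collisions. Without diffusion, Eq. (14) is the exact solution of the resulting feedback problem, with or without cooling. With diffusion, the lepton number grows monotonically toward a steady state bounded by Eq. (26), and the emission rate stays above the floor in Eq. (25). These results support the size of the asymmetry found numerically in Refs. [4,6] and the balance between emission and diffusion seen in the outer layers in Ref. [5]. They also show that the abrupt turnoff in Ref. [6] is not a property of the kinetic equation.

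The proof of Eq. (14) requires only that the state of each zone be a known function of its resonance energy. It therefore also applies to $\nu_\mu$-$\nu_s$ mixing with muons [7], provided $E_R$ increases with the number $q$ of $\bar\nu_s$ emitted per unit volume. In that case $v=(E_R^2f/8\pi^2)\,dE_R/dq$.

Our results rest on spherical symmetry, local equilibrium of the active neutrinos, and a thin resonance layer. The last assumption fails if the potential becomes extremely flat. We have proved that the potential stays monotonic only in the absence of diffusion, and in Section IV this is an assumption. We have also included cooling and diffusion separately, but not together.

Their combination is likely to matter, because the sterile neutrinos account for only part of the energy budget. At $Y=0.1$ in the zone at 8 km, Eq. (11) gives an emitted energy of 5 MeV per baryon for a mass of 30 keV, and 0.3 MeV for 7.1 keV. Building the same asymmetry at fixed temperature takes another 20 MeV per baryon.

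The asymmetry also increases the energy carried by active neutrinos. With the opacity used here, the standard diffusive luminosity (e.g., [18]) of $\nu_\tau$ and $\bar\nu_\tau$ is

$$
L_\tau=-4\pi r^2K\,\partial_r\left(\frac{\pi^2T^2}6+\frac{\mu^2}2\right).\tag{27}
$$

Averaged with weight $du$ over the layers outside a zone, it exceeds its value at $\mu=0$ by at least the factor $1+3\eta^2/\pi^2$ for the same temperature profile. This factor is 3.7 in the above example. A cooling argument based on the sterile luminosity alone would miss this effect. We do not derive a supernova constraint here, since that requires evolving the temperature, the lepton number, and convection together. Equation (7) supplies the source term for such a calculation, and Eq. (14) provides an exact test of it.
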